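\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the invariance of ternary algebras of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Niebrzydowski's theorem that the ternary algebras of unoriented and of oriented link diagrams are link invariants. One argument covers both algebras and every version of every Reidemeister move. It uses neither a generating set of oriented moves nor Tietze operations. It also shows that two of the eight axioms of the unoriented theory follow from the others.
\end{abstract}

\maketitle

\section{Introduction}
Generalizing the Dehn presentation of the knot group, Niebrzydowski \cite{Nie} attached ternary algebras to unoriented and to oriented link diagrams, and proved that their isomorphism classes are link invariants. His proof first invokes a theorem of Polyak \cite{Pol} to reduce the sixteen oriented Reidemeister moves to five, and then connects the presentations on the two sides of each move by Tietze operations. The unoriented case is left as an analogous computation. The route through Tietze operations is also the one indicated for ternary quasigroups in \cite{Nie2}.

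We derive the theorem from one property of the coloring rule: any three colors at a crossing determine the fourth. For the first two moves nothing else is needed. Every version of the third move, with any orientation or shading, replaces a vertex of one and the same cube by the opposite vertex, and a short exchange argument deals with all eight vertices at once. The only result that we quote is Reidemeister's theorem.

The cube itself is well known. Kouloukas and Papageorgiou \cite{KP} observed that the identities (II) below, which for a single operator go back to Shibukawa \cite{Shi}, express consistency around a cube in the sense of discrete integrable systems \cite{ABS}; see \cite{BS} for the related flips of quad-graphs. Our contribution is to use it, with the exchange argument, in place of the reduction of moves and the computations with presentations.

The next two sections recall the coloring rules, beginning with unoriented diagrams. The proof occupies Section \ref{main}, and the redundant axioms are discussed at the end.

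\section{Unoriented case}
Operators are written after their arguments. We use two groups of identities, one for a pair of ternary operators $(T,T')$,
\begin{equation}\tag{I}
ba(abxT)T'=x,\qquad (xabT)baT'=x,\qquad b(axbT)aT=x,
\end{equation}
and one for a pair $(P,Q)$,
\begin{equation}\tag{II}
\begin{aligned}
(abcP)cdQ&=[ab(bcdQ)P](bcdQ)dQ,\\
ab(bcdQ)P&=a(abcP)[(abcP)cdQ]P.
\end{aligned}
\end{equation}

\begin{definition}
The variety $\mathcal{V}^{ch}$ consists of the algebras with ternary operators $W$ and $B$ in which (I) and (II) hold for both pairs $(W,B)$ and $(B,W)$. These are the axioms (1)--(8) of \cite{Nie}.
\end{definition}

Diagrams lie in the plane, and their {\it regions} are the components of the complement of the projection. Each crossing has four {\it corners}, and each corner will carry an operator. If a corner has color $q$ and carries $T$, its {\it equation} is
\[q=xyzT,\]
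where $x$ is the color across the under-strand, $y$ is the color of the opposite corner, and $z$ is the color across the over-strand. This restates the rule of \cite{Nie}, where the arguments are read counter-clockwise from a corner with a positive marker and clockwise from the other corners: either way the under-strand is crossed first. Descriptions of this kind appear in \cite{Nie2,Kur}.

\begin{definition}
Give an unoriented diagram the checkerboard shading in which the unbounded region is white. White corners carry $W$ and black corners carry $B$. A {\it coloring} by $\mathcal{A}\in\mathcal{V}^{ch}$ is a map from the regions to $\mathcal{A}$ that satisfies the equations of all corners.
\end{definition}

\begin{lemma}\label{latin}
Suppose that the corners of a crossing carry $T$ and $T'$ alternately, and that {\rm (I)} holds for $(T,T')$ and $(T',T)$. Then the four equations at the crossing are equivalent. Hence arbitrary colors on three corners can be completed in exactly one way on the fourth.
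\end{lemma}
\begin{proof}
Let the colors be $a,b,c,d$ in cyclic order, where $d$ carries $T$ and the over-strand separates $c$ from $d$. The equations are
\[d=abcT,\qquad c=badT',\qquad a=dcbT',\qquad b=cdaT.\]
By (I), the maps $x\mapsto abxT$, $x\mapsto xbcT$ and $x\mapsto axcT$ have the inverses $y\mapsto bayT'$, $y\mapsto ycbT'$ and $y\mapsto cyaT$. So the first equation is equivalent to each of the others.
\end{proof}

\section{Oriented case}
\begin{definition}
The variety $\mathcal{V}$ consists of the algebras with ternary operators $C$ and $S$ in which (I) holds for $(C,S)$ and $(S,C)$, and (II) holds for $(C,C)$. In an oriented diagram, a corner carries $C$ if it lies to the left of exactly one of its two strands, and $S$ otherwise. {\it Colorings} by $\mathcal{A}\in\mathcal{V}$ are defined by the corner equations as before.
\end{definition}

Thus $C$ is carried by the marked corners of a positive crossing and by the unmarked corners of a negative one, as in \cite{Nie}.\footnote{With this rule the loop in a first move carries $S$, although its color is printed with $C$ in \cite{Nie}. The argument for that move works with either operator.} The operators again alternate around each crossing, so Lemma \ref{latin} applies.

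\section{Invariance of the algebras associated to diagrams}\label{main}
\begin{definition}
For an unoriented diagram $D$, let $\mathcal{T}^{ch}(D)$ be the algebra presented in $\mathcal{V}^{ch}$ by one generator for each region, with the corner equations as relations. For an oriented diagram, the same presentation in $\mathcal{V}$ defines $\mathcal{T}(D)$. By Lemma \ref{latin}, one may equally well impose just one equation per crossing, as is done in \cite{Nie}.
\end{definition}

From now on we treat the two cases together. We fix an algebra $\mathcal{A}$ in the appropriate variety, and put $(P,Q)=(W,B)$ in the unoriented case and $(P,Q)=(C,C)$ in the oriented case.

Name the vertices of the cube $\{0,1\}^3$ as follows, using the same letter for a vertex and its color in $\mathcal{A}$:
\[
\begin{array}{llll}
a=000,& b=100,& c=110,& d=111,\\
e=101,& f=001,& h=010,& i=011.
\end{array}
\]
On a face where the coordinates $j<k$ vary, index the four colors by these two coordinates and impose the equation $x_{01}=x_{00}x_{10}x_{11}T$. Here $T=P$ if the remaining coordinate is $0$, and $T=Q$ if it is $1$. The six faces give
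\begin{equation}\label{cube}\tag{$*$}
\begin{array}{lll}
h=abcP,\quad & f=abeP,\quad & f=ahiP,\\
i=fedQ, & i=hcdQ, & e=bcdQ.
\end{array}
\end{equation}
By Lemma \ref{latin}, arbitrary colors on three vertices of a face can be completed in exactly one way on the fourth.

\begin{lemma}\label{cubelemma}
Let $v$ and $\bar v$ be opposite vertices. If colors on the seven vertices other than $\bar v$ satisfy the equations of the three faces containing $v$, then they extend to a solution of \eqref{cube}.
\end{lemma}
\begin{proof}
Call a set of four vertices {\it free} if every choice of colors on it extends to a solution of \eqref{cube}. The path $\{a,b,c,d\}$ is free: put $h=abcP$, $e=bcdQ$, $f=abeP$ and $i=hcdQ$, and the two remaining equations become the identities (II).

If a free set contains exactly three vertices of a face, then it stays free when one of them, $x$, is {\it exchanged} for the fourth vertex $y$. Indeed, given colors on the new set, color $x$ so that the equation of this face holds, and extend from the old set. The resulting solution gives $y$ its prescribed color, because three vertices of a face determine the fourth.

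Let $N(u)$ consist of a vertex $u$ and its three neighbors. Exchanging $d$ for $e$ turns the path into $N(b)$. If $u$ and $w$ are adjacent, one exchange in each of the two faces containing the edge $uw$ turns $N(u)$ into $N(w)$. Since the cube is connected, every $N(u)$ is free.

Take a solution that has the given colors on $N(v)$. Each of the other three given vertices is the fourth vertex of a face containing $v$, so the solution has the given colors there too.
\end{proof}

The first exchange above corresponds to the passage between vertical and horizontal tribrackets in \cite{NOO}. The later ones are an algebraic counterpart of the familiar derivation of one third move from another by second moves; see \cite{Pol}.

\begin{lemma}\label{moves}
Let $D'$ be obtained from $D$ by a Reidemeister move, in either direction, inside a closed disk $\Delta$. Then every coloring of $D$ by $\mathcal{A}$ agrees outside $\Delta$ with some coloring of $D'$.
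\end{lemma}
\begin{proof}
The corners outside $\Delta$ carry the same operators in both diagrams. (The shade of a point outside $\Delta$ can be read along a path to infinity that avoids $\Delta$.) Regard a coloring as a locally constant function on the complement of the projection, and call the pieces into which a diagram cuts $\Delta$ its {\it cells}. It suffices to color the cells of $D'$ so that the equations inside $\Delta$ hold and the colors along $\partial\Delta$ are unchanged. It does not matter whether several cells belong to one region.

{\it First move.} Both diagrams have the same two boundary cells, and neither restricts their colors: the loop occupies just one corner of the crossing, so Lemma \ref{latin} supplies its color.

{\it Second move.} In the diagram with the bigon, let $x$ be the color of the bigon, $a$ the color across its under-strand, $c$ the color across its over-strand, and $b,b'$ the colors opposite to it at the two crossings. The two corners of the bigon have the same shade and lie on the same sides of both strands, so they carry the same operator $T$. The conditions are therefore $x=abcT$ and $x=ab'cT$. By Lemma \ref{latin}, a suitable $x$ exists if and only if $b=b'$. This is exactly the condition in the other diagram, where $b$ and $b'$ color the two ends of one cell.

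\begin{figure}
\begin{center}
\begin{tikzpicture}[font=\scriptsize]
\foreach \pos/\off/\tri in {0/0.42/101, 6/-0.42/010}{
 \begin{scope}[xshift=\pos cm]
  \foreach \ang/\str in {90/3,330/2,210/1}{
   \draw[rotate=\ang,white,line width=6pt] (\off,-1.9)--(\off,1.9);
   \draw[rotate=\ang,thick] (\off,-1.9)--(\off,1.9);
   \path[rotate=\ang] (\off,2.1) node {\textbf{\str}};
  }
  \foreach \ang/\lab in {150/000,90/100,30/110,330/111,270/011,210/001}{
   \node at (\ang:1.5) {\lab};
  }
  \node at (0,0) {\tri};
 \end{scope}
}
\draw[<->] (2.6,0)--(3.4,0);
\end{tikzpicture}
\caption{A third move with $v=101$ and $\bar v=010$.}\label{R3}
\end{center}
\end{figure}

{\it Third move.} Number the strands $1,2,3$ from the highest to the lowest. Call the two sides of each strand in $\Delta$ side $0$ and side $1$, and identify each cell with the vertex of the cube that records its three sides (Figure \ref{R3}). In the oriented case, let side $1$ be the left side. In the unoriented case, crossing a strand changes both the shade and the parity of the coordinate sum. So, after renaming the sides of one strand if necessary, the white cells are those with odd sum.

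Let $v$ be the central triangle of $D$. In both diagrams the boundary cells are the six vertices other than $v$ and $\bar v$, and the triangle of $D'$ is $\bar v$. The corners at a crossing of strands $j<k$ form a face on which the coordinates $j,k$ vary. The crossings of $D$ give the three faces containing $v$, and those of $D'$ give the three faces containing $\bar v$.

On such a face, the corner $01$ has $00$ across the under-strand $k$, has $10$ opposite, and has $11$ across the over-strand $j$. In the oriented case it carries $C$. In the unoriented case it carries $W$ or $B$ according as the remaining coordinate is $0$ or $1$. Its equation is thus the equation of the face in \eqref{cube}, and Lemma \ref{cubelemma} provides the required color for $\bar v$.
\end{proof}

\begin{theorem}[Niebrzydowski \cite{Nie}]
Up to isomorphism, $\mathcal{T}^{ch}(D)$ depends only on the unoriented link represented by $D$, and $\mathcal{T}(D)$ depends only on the oriented link represented by $D$.
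\end{theorem}
\begin{proof}
By Reidemeister's theorem \cite{Rei}, two diagrams of the same unoriented or oriented link are related by finitely many planar isotopies and Reidemeister moves, with all orientations allowed in the oriented case. An isotopy only renames generators, so let $D$ and $D'$ differ by one move in a disk $\Delta$. Write $\mathcal{G}$ and $\mathcal{G}'$ for their algebras. We use the standard argument with universal properties.

Assigning to each region its own generator gives a coloring $\kappa$ of $D$ by $\mathcal{G}$, and a coloring $\kappa'$ of $D'$ by $\mathcal{G}'$. By Lemma \ref{moves} with $\mathcal{A}=\mathcal{G}$, some coloring of $D'$ by $\mathcal{G}$ agrees with $\kappa$ outside $\Delta$. This coloring satisfies the defining relations of $\mathcal{G}'$, so it gives a homomorphism $\varphi\colon\mathcal{G}'\to\mathcal{G}$ with $\varphi\circ\kappa'=\kappa$ outside $\Delta$. By symmetry there is $\psi\colon\mathcal{G}\to\mathcal{G}'$ with $\psi\circ\kappa=\kappa'$ outside $\Delta$.

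Both $\varphi\circ\psi$ and $\psi\circ\varphi$ fix the generators of all regions not contained in $\Delta$. These suffice to generate each algebra, since the only other region is the loop, bigon or triangle, and a corner equation expresses it through the rest. Hence $\varphi$ and $\psi$ are mutually inverse.
\end{proof}

\section{Concluding remarks}
In the unoriented case we used (II) only for the pair $(W,B)$. The identities (II) for $(B,W)$, which are the axioms (7) and (8) added in \cite{Nie} for the opposite shading, are in fact consequences of the others.

To see this, note that $\{b,a,h,i\}$ is free, since it arises from $N(a)$ by exchanging $f$ for $i$. The reflection of the cube in the first coordinate takes the path $b,a,h,i$ to the path $a,b,c,d$. It also reverses the shading, so by Lemma \ref{latin} it takes \eqref{cube} to the same system with $W$ and $B$ interchanged. That system therefore has a solution for all $a,b,c,d$, and eliminating $e,f,h,i$ from it gives (II) for $(B,W)$. Thus $\mathcal{V}^{ch}$, like $\mathcal{V}$, is defined by the first six axioms of \cite{Nie}.

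\end{document}
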